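\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bmo}{{\rm bmo}}

\begin{document}

\title[A short proof of the BMO-estimate for Lipschitz functions]{A short proof of the BMO-estimate for non-commutative Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a self-adjoint element of a finite von Neumann algebra $\cM$ and let $f:\bR\to\bR$ be Lipschitz. Caspers, Junge, Sukochev and Zanin proved that the double operator integral of the divided difference of $f$ maps $\cM$ into the BMO-space of a Markov semi-group $\cT$ built from $A$ and $f(A)$. We give a direct proof with an explicit constant. In particular, for $x \in \cM$,
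\[
\Vert [f(A),x]\Vert_{\bmo(\cM,\cT)}\leq 52\,\Vert f'\Vert_\infty\Vert [A,x]\Vert_\infty .
\]
We write the semi-group as an average of Gaussian spectral cut-offs. The estimate then follows by completing a square and applying the fundamental theorem of calculus.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz function $f:\bR\to\bR$ need not act as a Lipschitz map $A\mapsto f(A)$ on self-adjoint operators. This answer to a question of M.G. Krein is due to Farforovskaya, and Kato showed that the absolute value is a counterexample; see \cite{AP} for the history. For the Schatten norms with $1<p<\infty$ the answer is positive, by a theorem of Potapov and Sukochev \cite{PS}, and the best constant has order $p^2/(p-1)$ \cite{CMPS}. At $p=1$ there is a weak type inequality \cite{CPSZ}.

The end-point $p=\infty$ was treated by Caspers, Junge, Sukochev and Zanin \cite{CJSZ}, using the semi-group BMO-spaces of Junge and Mei \cite{JM}. Their main result \cite[Theorem 1.1]{CJSZ} is the following, with an unspecified absolute constant in place of $52$. The purpose of this note is to give it a short proof.

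\begin{thm}\label{Thm=Main}
Let $(\cM,\tau)$ be a finite von Neumann algebra, let $A=A^*\in\cM$ and let $f:\bR\to\bR$ be Lipschitz with $\Vert f'\Vert_\infty\leq1$. Put
\[
F(\lambda,\mu)=|\lambda-\mu|^2+|f(\lambda)-f(\mu)|^2,\qquad T_t=\cI^A_{e^{-tF}}.
\]
\begin{enumerate}[{\rm (i)}]
\item\label{Maini} $\cT=(T_t)_{t\geq0}$ is a Markov semi-group on $\cM$.
\item\label{Mainii} For every $x\in\cM$ we have $\cI^A_{f^{[1]}}(x)\in\bmo(\cM,\cT)$ and
\[
\Vert \cI^A_{f^{[1]}}(x)\Vert_{\bmo(\cM,\cT)}\leq 52\,\Vert x\Vert_\infty .
\]
\end{enumerate}
\end{thm}

The proof in \cite{CJSZ} first assumes that $A$ has finite spectrum and transfers the problem to an operator valued Fourier multiplier on $\bR^2$. It then invokes the non-commutative Calder\'on-Zygmund theory of \cite{JMP}, and removes the assumption on $A$ by approximation. Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT} later obtained a BMO-estimate for all Schur multipliers of H\"ormander-Mikhlin type, again by Calder\'on-Zygmund methods. A simpler route to their bounds for $1<p<\infty$ is given in \cite{GPPR}.

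The work closest to ours is a recent paper of Mei \cite{Mei}. He considers the Poisson semi-group $e^{-t|\lambda-\mu|}$ on Hilbert-Schmidt kernels on $\bR$ and writes its variance as an integral of squares of one-sided tails of the kernel. The fundamental theorem of calculus and Hardy's inequality then show that H\"ormander-Mikhlin-Schur multipliers are bounded on Poisson BMO. In that setting this is stronger than an $L_\infty$-BMO estimate. To deduce Theorem \ref{Thm=Main} from it one would still have to compare the Poisson norm with the norm defined by $\cT$, which involves $f(A)$, and to pass from kernels to $\cM$. Heat semi-group versions are announced in \cite{Mei}, but are not proved there.

Like Mei, we write a variance as an integral of squares and differentiate the symbol in one variable only. Our squares are different. We have $T_t(z)=\int G_wzG_w\,d\nu(w)$, where $G_w$ is a Gaussian function of $A$ and $f(A)$ centred at $w\in\bR^2$, and so the variance of $y$ equals
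\[
\int |yG_w-G_wT_t(y)|^2\,d\nu(w).
\]
The point is that for $y=\cI^A_{f^{[1]}}(x)$ each operator $yG_w-G_wT_t(y)$ can be bounded separately, by the triangle inequality. Indeed, the subtraction cancels the singularity of $f^{[1]}$ on the diagonal and leaves a Lipschitz symbol times a Gaussian. The argument applies at once to arbitrary $A$ and $\cM$. It uses no Fourier transform, no Hardy inequality, no comparison of BMO-norms and no approximation.

The separate ingredients are classical. The formula for $T_t$ is that of a Gaussian position measurement, as in \cite{GRW}. The formula for the variance is the usual Stinespring proof of the Kadison-Schwarz inequality. That smoothness of a symbol in one variable can make a double operator integral bounded goes back to Birman and Solomyak, see \cite{BS}.

\vspace{0.3cm}

\noindent {\bf Structure of the paper.} Section \ref{Sect=Prelim} fixes the definitions. Section \ref{Sect=Proof} contains the whole proof of Theorem \ref{Thm=Main}, and Section \ref{Sect=Com} deduces the commutator estimate. Section \ref{Sect=Def}, which is not needed for the proof, explains why $\bmo(\cM,\cT)$ has to be understood as in Section \ref{Sect=BMO}, and not as a norm completion of bounded operators.

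\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
Throughout, $\cM$, $A$, $f$ and $\cT$ are as in Theorem \ref{Thm=Main}. The trace $\tau$ is faithful, normal and finite, so $\cM\subseteq L_2(\cM)\subseteq L_1(\cM)$. We write $|z|^2=z^*z$, and $\Vert z\Vert_\infty=\infty$ if $z\in L_1(\cM)\setminus\cM$. The divided difference is
\[
f^{[1]}(\lambda,\mu)=\frac{f(\lambda)-f(\mu)}{\lambda-\mu}\quad(\lambda\neq\mu),\qquad f^{[1]}(\lambda,\lambda)=0 .
\]

\subsection{Semi-group BMO-spaces}\label{Sect=BMO}
A semi-group $(T_t)_{t\geq0}$ on $\cM$ is \emph{Markov} if each $T_t$ is unital and completely positive, $\tau(xT_t(z))=\tau(T_t(x)z)$ for $x,z\in\cM$, and $t\mapsto T_t(x)$ is continuous in measure for $x \in \cM$. The maps $T_t$ then extend continuously to $L_1(\cM)$ and $L_2(\cM)$. For $y\in L_2(\cM)$ define the variance $V_t(y)\in L_1(\cM)$ and the BMO-norm by
\[
V_t(y)=T_t(|y|^2)-|T_t(y)|^2,\qquad
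\Vert y\Vert_{\bmo}=\sup_{t>0}\max\big(\Vert V_t(y)\Vert_\infty,\Vert V_t(y^*)\Vert_\infty\big)^{\frac12}.
\]
Let $L_2^\circ(\cM)$ be the space of $y \in L_2(\cM)$ with $\Vert T_t(y)\Vert_2\to0$ as $t\to\infty$, and set
\[
\bmo(\cM,\cT)=\{y\in L_2^\circ(\cM):\Vert y\Vert_{\bmo}<\infty\}.
\]
These two conditions on $y=\cI^A_{f^{[1]}}(x)$ are exactly what is established in \cite[Section 6]{CJSZ}; see also Section \ref{Sect=Def}.

\subsection{Double operator integrals}
Left and right multiplication by $A$ are commuting self-adjoint operators $L_A,R_A$ on $L_2(\cM)$. For a Borel function $\phi$ that is bounded on ${\rm spec}(A)^2$ we put $\cI_\phi=\cI^A_\phi=\phi(L_A,R_A)$. The map $\phi\mapsto\cI_\phi$ is multiplicative and takes bounded pointwise convergence to strong convergence. The symbol $\alpha(\lambda)\beta(\mu)$ gives the map $z\mapsto\alpha(A)z\beta(A)$. If $\phi$ is real and symmetric, then $\cI_\phi(z)^*=\cI_\phi(z^*)$.

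Suppose that $\phi(\lambda,\mu)=\int\alpha_s(\lambda)\beta_s(\mu)\,ds$ on ${\rm spec}(A)^2$, where $s$ runs over $\bR$ or $\bR^2$. Assume that $\alpha,\beta$ are bounded and jointly Borel, and that $|\alpha_s(\lambda)\beta_s(\mu)|\leq k(s)$ on ${\rm spec}(A)^2$ with $k$ integrable. Fubini's theorem for the spectral measure of $(L_A,R_A)$ gives
\begin{equation}\label{Eqn=Fubini}
\cI_\phi(z)=\int\alpha_s(A)\,z\,\beta_s(A)\,ds,\qquad z\in L_2(\cM),
\end{equation}
weakly in $L_2(\cM)$. Hence $|\tau(\cI_\phi(x)z)|\leq\Vert k\Vert_1\Vert x\Vert_\infty\Vert z\Vert_1$ for $x,z\in\cM$. By duality,
\begin{equation}\label{Eqn=Triangle}
\Vert\cI_\phi(x)\Vert_\infty\leq\Vert k\Vert_1\Vert x\Vert_\infty,\qquad x\in\cM .
\end{equation}

\section{Gaussian cut-offs and the BMO-estimate}\label{Sect=Proof}

Fix $t>0$ and let $\gamma(\lambda)=\sqrt t\,(\lambda,f(\lambda))\in\bR^2$. Then $\gamma$ is $\sqrt{2t}$-Lipschitz and $tF(\lambda,\mu)=|\gamma(\lambda)-\gamma(\mu)|^2$. For $w\in\bR^2$ put
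\[
g_w(\lambda)=e^{-2|w-\gamma(\lambda)|^2},\qquad G_w=g_w(A),\qquad d\nu(w)=\tfrac4\pi\,dw .
\]
Since $A$ is bounded, $w\mapsto G_w$ is norm continuous and has Gaussian decay. So the integrals below converge in norm.

\subsection*{Proof of Theorem \ref{Thm=Main} (\ref{Maini})}
For $p,q\in\bR^2$ we have
\[
2|w-p|^2+2|w-q|^2=4\big|w-\tfrac{p+q}2\big|^2+|p-q|^2 .
\]
Therefore $\int g_w(\lambda)g_w(\mu)\,d\nu(w)=e^{-tF(\lambda,\mu)}$, and \eqref{Eqn=Fubini} gives
\begin{equation}\label{Eqn=Kraus}
T_t(z)=\int G_wzG_w\,d\nu(w),\qquad \int G_w^2\,d\nu(w)=1 .
\end{equation}
Thus $T_t$ is a unital completely positive map on $\cM$ and is symmetric for $\tau$. The semi-group law, and the continuity of $t\mapsto T_t(z)$ on $[0,\infty)$ in $L_2(\cM)$ and hence in measure, follow from the functional calculus. \qed

\subsection*{Proof of Theorem \ref{Thm=Main} (\ref{Mainii})}
By continuity \eqref{Eqn=Kraus} holds for all $z \in L_1(\cM)$. For $y\in L_2(\cM)$ it gives
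\begin{equation}\label{Eqn=Var}
V_t(y)=\int|yG_w-G_wT_t(y)|^2\,d\nu(w).
\end{equation}
Indeed, on expanding the square the four terms integrate to $T_t(|y|^2)$, $-|T_t(y)|^2$, $-|T_t(y)|^2$ and $|T_t(y)|^2$. We bound the integrand with the following lemma.

\begin{lem}\label{Lem=Local}
Let $D:\bR^2\to[-1,1]$ be continuous, zero on the diagonal and $\ell$-Lipschitz in the second variable. Let $h$ be a Borel function with $|h(\mu)|\leq e^{-a(\mu-c)^2}$ for some $a>0$ and $c\in\bR$. Then
\[
\Vert\cI_{f^{[1]}D}(x)\,h(A)\Vert_\infty\leq\big(1+3\ell\sqrt{\pi/a}\,\big)\Vert x\Vert_\infty,\qquad x\in\cM .
\]
\end{lem}

\begin{proof}
Put $b=f^{[1]}D$, so that $|b|\leq1$. Fix $\lambda$. We have $|D(\lambda,\mu)|\leq\ell|\mu-\lambda|$ and, for almost every $\mu$,
\[
|\partial_\mu f^{[1]}(\lambda,\mu)|=\frac{|f'(\mu)-f^{[1]}(\lambda,\mu)|}{|\mu-\lambda|}\leq\frac2{|\mu-\lambda|}.
\]
The product rule gives $|\partial_\mu b|\leq 3\ell$. As $b(\lambda,\cdot)$ is locally Lipschitz away from $\lambda$ and continuous at $\lambda$, it is $3\ell$-Lipschitz on $\bR$.

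Let $b'(\lambda,s)=\limsup_{n}n\,(b(\lambda,s+\frac1n)-b(\lambda,s))$, a Borel version of this derivative. By the fundamental theorem of calculus,
\[
b(\lambda,\mu)h(\mu)=b(\lambda,c)h(\mu)+\int_{\bR}b'(\lambda,s)\,\big(1_{\{c<s<\mu\}}-1_{\{\mu<s<c\}}\big)h(\mu)\,ds .
\]
The first term gives the operator $b(A,c)xh(A)$, of norm at most $\Vert x\Vert_\infty$. The integrand vanishes unless $|\mu-c|>|s-c|$, so it is bounded by $k(s)=3\ell e^{-a(s-c)^2}$. Now apply \eqref{Eqn=Triangle}.
\end{proof}

Let $x\in\cM$ and $y=\cI_{f^{[1]}}(x)$. Fix $w=(w_1,w_2)$ and abbreviate
\[
p=\gamma(\lambda),\qquad q=\gamma(\mu),\qquad r=\tfrac13(2w+q).
\]
The operator $yG_w-G_wT_t(y)$ is obtained from $x$ by the symbol
\[
f^{[1]}(\lambda,\mu)\big(e^{-2|w-q|^2}-e^{-2|w-p|^2-|p-q|^2}\big).
\]
We complete the square,
\[
2|w-p|^2+|p-q|^2=3|p-r|^2+\tfrac23|w-q|^2,
\]
and use this identity both as it stands and with $q$ in place of $p$. It shows that
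\begin{equation}\label{Eqn=Factor}
yG_w-G_wT_t(y)=\cI_{f^{[1]}D_w}(x)\,h_w(A)^2,
\end{equation}
where
\[
D_w(\lambda,\mu)=e^{-3|q-r|^2}-e^{-3|p-r|^2},\qquad h_w(\mu)=e^{-\frac13|w-q|^2}.
\]

We check the hypotheses of Lemma \ref{Lem=Local}. Clearly $|D_w|\leq1$ and $D_w$ vanishes on the diagonal. The function $v\mapsto e^{-3|v|^2}$ has Lipschitz constant $\sqrt{6/e}<\frac32$, while $q-r$ and $p-r$ have Lipschitz constants $\frac23$ and $\frac13$ as functions of $q$. So we may take $\ell=\frac32\sqrt{2t}$. Keeping only the first coordinate of $w-q$ shows that we may take $a=t/3$ and $c=w_1/\sqrt t$. Then $t$ cancels, and
\[
\Vert\cI_{f^{[1]}D_w}(x)\,h_w(A)\Vert_\infty\leq\big(1+\tfrac92\sqrt{6\pi}\,\big)\Vert x\Vert_\infty\leq21\,\Vert x\Vert_\infty .
\]
One factor $h_w(A)$ in \eqref{Eqn=Factor} is left over, so
\[
|yG_w-G_wT_t(y)|^2\leq21^2\,\Vert x\Vert_\infty^2\,h_w(A)^2 .
\]
Since $\int h_w(\mu)^2\,d\nu(w)=\frac4\pi\cdot\frac{3\pi}2=6$ for every $\mu$, formula \eqref{Eqn=Var} yields
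\[
0\leq V_t(y)\leq6\cdot21^2\,\Vert x\Vert_\infty^2\leq52^2\,\Vert x\Vert_\infty^2 .
\]
This holds for all $t>0$. It also holds for $y^*=\cI_{f^{[1]}}(x^*)$, so $\Vert y\Vert_{\bmo}\leq52\,\Vert x\Vert_\infty$.

Finally, $f^{[1]}$ vanishes on the diagonal and $F>0$ off it. Hence $e^{-tF}f^{[1]}\to0$ boundedly and pointwise as $t\to\infty$, and so $y\in L_2^\circ(\cM)$. \qed

\section{Consequences for commutators}\label{Sect=Com}

The commutator estimate of \cite{CJSZ} follows as it does there.

\begin{cor}
In the setting of Theorem \ref{Thm=Main}, for every $x\in\cM$,
\[
\Vert[f(A),x]\Vert_{\bmo}\leq52\,\Vert[A,x]\Vert_\infty .
\]
\end{cor}

\begin{proof}
As $f(\lambda)-f(\mu)=f^{[1]}(\lambda,\mu)(\lambda-\mu)$, we have $[f(A),x]=\cI_{f^{[1]}}([A,x])$.
\end{proof}

For a general non-constant Lipschitz function $f$, apply this to $f/\Vert f'\Vert_\infty$ and its semi-group to get the inequality in the abstract.

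\begin{rmk}
Theorem \ref{Thm=Main} for $1\otimes A\in M_n\otimes\cM$ shows that $52$ is also a complete bound. We have not tried to optimize this constant.
\end{rmk}

\section{Complements on the definition of the BMO-space}\label{Sect=Def}

Let $\cM^\circ$ be the space of $z\in\cM$ with $T_t(z)\to0$ $\sigma$-weakly as $t \to \infty$. In \cite[Section 2.2]{CJSZ} the BMO-space is introduced as a completion of $\cM^\circ$, realized inside $L_1(\cM)$. We show that the range of $\cI_{f^{[1]}}$ consists of $L_2$-limits of $\bmo$-bounded families in $\cM^\circ$, but need not lie in the norm completion. So Theorem \ref{Thm=Main} cannot be read in the latter sense. This parallels the fact that $L_\infty$ is not norm dense in classical BMO.

\begin{prop}
Let $x\in\cM$ and $y=\cI_{f^{[1]}}(x)$.
\begin{enumerate}[{\rm (i)}]
\item The elements $y_u=y-T_u(y)$, $u>0$, lie in $\cM^\circ$, satisfy $\Vert y_u\Vert_{\bmo}\leq104\,\Vert x\Vert_\infty$ and converge to $y$ in $L_2(\cM)$ as $u\to\infty$.
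\item For $f=|\cdot|$ there are $\cM$, $A$ and $x$ such that $y$ is not the $L_1$-limit of any $\bmo$-Cauchy sequence in $\cM^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma \ref{Lem=Local} with $D=1-e^{-uF}$ and $h(\mu)=e^{-\mu^2}$ shows that $y_u\in\cM$, because $h(A)$ is invertible. The rest follows from Theorem \ref{Thm=Main} and the identity $y_u=\cI_{f^{[1]}}(x-T_u(x))$.

(ii) Fix $n\geq1$ and $N=2^n$. In $M_N$ let $A_n={\rm diag}((-\varepsilon)^j)_{j=1}^N$ with $0<\varepsilon<1$. For $1\leq m<N$ let $Q_m$ be the projection onto the coordinates $j>m$, and put
\[
\beta(z)=\max_m\max\big(\Vert(1-Q_m)zQ_m\Vert_\infty,\Vert Q_mz(1-Q_m)\Vert_\infty\big).
\]
Suppose that $z$ has zero diagonal. Repeated halving of the index set writes $z$ as a sum of $n$ matrices, each a direct sum of off-diagonal $2\times2$ block matrices whose blocks are submatrices of the corners above. Hence $\Vert z\Vert_\infty\leq n\beta(z)$.

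Now let $\varepsilon\to0$. For $j\neq k$ the value of $F$ at the $j$-th and $k$-th eigenvalues is asymptotic to $2\varepsilon^{2\min(j,k)}$. So for $t=\varepsilon^{-2m-1}$ the map $T_t$ converges to $z\mapsto Q_mzQ_m+\sum_{j\leq m}e_{jj}ze_{jj}$, and $Q_mV_t(z)Q_m\to|(1-Q_m)zQ_m|^2$ uniformly on the unit ball of $M_N$. Thus $\beta(z)^2\leq\Vert z\Vert_{\bmo}^2+o(1)\Vert z\Vert_\infty^2$. For small $\varepsilon$, depending on $n$, we conclude that
\begin{equation}\label{Eqn=Lacunary}
\Vert z\Vert_\infty\leq2n\Vert z\Vert_{\bmo}\qquad\text{for all }z\in M_N\text{ with zero diagonal.}
\end{equation}

Off the diagonal, the matrix of $f^{[1]}$ converges to $(-1)^{\min(j,k)}$. On the even rows and odd columns this is the symbol of $2\Delta-{\rm id}$, where $\Delta$ is the strictly upper triangular truncation on $M_{N/2}$. The norm of $\Delta$ on $M_k$ is at least an absolute multiple of $\log k$ \cite{KP}. So for small $\varepsilon$ there is a contraction $x_n\in M_N$ such that $y_n=\cI^{A_n}_{f^{[1]}}(x_n)$ has norm at least $c_0n$, with $c_0>0$ absolute.

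Choose such an $\varepsilon$ for every $n$. Let $\cM=\bigoplus_nM_{2^n}$ with any faithful normal tracial state, $A=(A_n)_n$ and $x=(x_n)_n$, so that $y=(y_n)_n$. If $z\in\cM^\circ$, then all its blocks have zero diagonal, as do those of $y$. By \eqref{Eqn=Lacunary},
\[
c_0n\leq\Vert z\Vert_\infty+2n\Vert y-z\Vert_{\bmo}\qquad\text{for all }n,
\]
whence $\Vert y-z\Vert_{\bmo}\geq c_0/2$. But a $\bmo$-Cauchy sequence in $\cM^\circ$ that converges to $y$ in $L_1(\cM)$ converges in every block, and hence converges to $y$ in $\Vert\cdot\Vert_{\bmo}$. So no such sequence exists.
\end{proof}

\end{document}
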